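# Convergence of the rule 110 automaton and its games is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two orbits of a cellular automaton converge if they are equal from some time on. Larsson asked whether convergence is decidable for rule 110, or equivalently for his rule 110 take-away games, on strings that are periodic to the left and to the right. We show that it is not. There is one such string whose finite perturbations realize, under convergence, every computably enumerable equivalence relation. The proof is a new, self-contained construction of universal computation in rule 110, in which erased data leave no trace.

## 1 Introduction

The rule 110 cellular automaton (CA) updates a doubly infinite binary string $A=(a^0_x)$ by setting $a_x^{y+1}=0$ if
$$a_x^y=a_{x+1}^y=0\qquad\text{or}\qquad a_{x-1}^y=a_x^y=a_{x+1}^y=1,$$
and $a_x^{y+1}=1$ otherwise. Cook [C04, C08] proved that it is Turing-complete on strings $\underline{L}C\underline{R}$, which consist of a finite central word between a left and a right periodic pattern. Neary and Woods [NW06] made the simulation run in polynomial time, and Richard [R08] gave another proof along Cook's lines.

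Larsson [L13] constructed an impartial take-away game whose outcomes emulate rule 110. The initial string colors the tokens and thereby gives the ending condition. He transferred Cook's results to this game, but left one question open. Say that two orbits *converge* if their rows are equal for all large $y$. Is convergence decidable for two given strings $\underline{L}C\underline{R}$? For the games, this asks whether one can tell if two ending conditions eventually lead to the same outcomes.

Turing-completeness alone does not answer the question. Two computations may reach the same state while the debris of their simulations differs forever. In Cook's construction, reading a symbol produces gliders that are never removed, and [L13] reports, after consulting Cook, that those methods do not settle the problem. We prove the following.

**Theorem 1.** *There is a string $A=\underline{L}C\underline{R}$ with the following property. For every computably enumerable equivalence relation $\sim$ on the non-negative integers, one can compute strings $A_0=A,A_1,A_2,\dots$, each obtained from $A$ by changing finitely many cells, such that the rule 110 orbits of $A_n$ and $A_{n'}$ converge if and only if $n\sim n'$.*

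Convergence among the finite perturbations of $A$ is itself a computably enumerable equivalence relation. So the theorem determines its complexity exactly: it is a *universal* such relation, in the sense of [GG01].

The proof does not use Cook's theorem or tag systems. We turn rule 110 into a rewriting rule on words, in which each collision that we need takes a few lines. Several ingredients come from earlier work. The tiling of the diagrams by triangles is due to McIntosh [M99]. The gliders are known, and their collisions have been catalogued [C04, MMS06]. The plan of a queue, stored in gliders and crossed by other gliders, is Cook's. Working on a target with one glider at a time resembles the "slow salvos" of the Game of Life.

We begin with the rewriting rule, and list the collisions in Section 2. In Section 3 we build a gate, an eraser and a tape. In Section 4 we assemble them, prove Theorem 1 and return to the games.

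### 1.1 Rule 110 and the filling of pits

Time flows upwards. A *skyline* is a function $h:\mathbb Z\to\mathbb Z$, where $h(x)$ is the lowest vacant cell of column $x$. A *pit* is a finite interval of columns of equal height whose two neighbors are higher. We *fill* a pit of width $w$ by placing a *tile* in it.

- For $w=1$ the tile is one cell, containing 1.
- For $w\ge2$ its columns have heights $w,w,w-1,\dots,2$. Its bottom row and left column contain 1s, and its other cells contain 0s.

The bottom row of a tile is its *base*.

**Lemma 2.** *Suppose that a sequence of fillings, starting from $h$, covers all vacant cells.*

*(i) In each row, the bases are the maximal intervals of initially vacant cells that are not covered by tiles with lower bases. Hence the tiling depends only on $h$.*

*(ii) If $h\le T$, then the rows $y\ge T$ form an orbit of rule 110. In these rows, a cell belongs to a base if and only if it and its right neighbor both contain 1.*

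**Proof.** Two bases cannot be adjacent in a row, since the earlier one would not have been placed in a pit. This gives (i).

A tile meets a row $y\ge T$ either in its base or in a segment $10\cdots0$ with at least one 0. Both begin with 1, which gives the last claim. So $111$ is centered at $x$ exactly when $x$ is a base cell other than the first of its base. Also, $00$ begins at $x$ exactly when $x$ is a 0 other than the last of its segment. By the shape of the tiles, these are precisely the cells with a 0 above them. $\Box$

We record a skyline by its word of differences $h(x+1)-h(x)$. All letters will be at least $-1$, and we write $d$ for $-1$. For $k,q\ge1$, filling a pit is the rewriting
$$d\;q\ \Rightarrow\ 0\;(q-1),\qquad\qquad d\;0^k\,q\ \Rightarrow\ k\;0\;d^{\,k-1}\,(q-2).\tag{1}$$
It preserves the length and the sum of a word.

From now on a two-digit block $qk$ abbreviates the letter $q$ followed by $k$ zeros. Thus $11\ 42$ is the word $1,0,4,0,0$. Once we need $q=10$, and then write $(10)4$. Put
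$$U=31,\qquad V=d\,0\,0\,0,\qquad W=V\,11 .$$
As an example, written letter by letter,
$$VU=d,0,0,0,3,0\ \Rightarrow\ 3,0,d,d,1,0\ \Rightarrow\ 3,0,d,0,0,0=UV.$$
Similarly $WU\Rightarrow UW$. We call $V$ and $W$ *heads*. They travel to the right over $U$s. In doing so $V$ lays down the usual rule 110 ether, and $W$ lays down an "A glider".

## 2 Gliders and their collisions

A *stream* is a sequence of heads, written in order of arrival, so that its first head is the rightmost one in the skyline. We say that a head $H$ takes the word $X$ to $Y$ with *data* $[\ell,r,\sigma]$ if $HXU^r$ rewrites to $U^\ell Y$ followed by the stream $\sigma$. Thus $\ell$ units $U$ are put on the left, $r$ are taken from the right, and $\sigma$ is passed on.

Each step in the tables below is checked by applying (1) until the stated word appears, leaving a departing $W$ untouched. Length and sum provide a checksum.

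**Table 1.** Free flight. A $V$ takes each word to the next one in its group, cyclically, with the data shown. The last five words are each taken to themselves.

```
E0 = 44 11 31 13           [1,0,VV]    F0 = 32 61 51 13        [1,0,-]
E1 = 11 42 21              [1,1,-]     F1 = 44 11 51 13        [1,1,V]
E2 = 32 22 14              [1,2,V]     F2 = 11 42 21 31 13     [1,0,-]
E3 = 41 13 11 12 21        [1,3,V]     F3 = 32 22 14 13        [1,1,V]
E4 = 11 11 31 32 11 51 13  [3,1,V]     F4 = 41 13 11 16        [1,2,V]
E5 = 32 41 13 13           [1,1,V]     F5 = 11 11 31 31 11 16  [5,6,VVV]

K0 = 11 24 31 13           [1,4,VVV]   J0 = 11 24              [1,4,VV]
K1 = 82 41 51 13           [1,0,-]     J1 = 82 41 13           [1,0,-]
K2 = 11 32 41 51 13        [2,0,-]     J2 = 11 32 41 13        [2,0,V]

C1 = 11 66,  C2 = 11 16,  C3 = 11 36    each [2,2,V]
B  = 13,     B' = 13 13                 each [1,1,V]
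```

We call these words *objects*. The index of $E,F,K,J$ is the *phase*. Our $E,K,J$ are the gliders usually named $\bar E,E^2,E$. Six $V$s return any object to its phase, and six $V$s are passed on. Meanwhile $E,K,J$ move 8 units to the right, $F$ moves 10, and the $C$s move 12.

**Table 2.** An object receives $W$ (the arrow `=>`) and then $V$s (the arrows `->`). The data follow the result of each step.

```
E0 => 32 41 13 [1,0,VV] -> 44 11 [1,0,V] -> E1 [1,2,W]
E1 => 61 31 11 21 24 [2,4,V] -> 11 11 31 11 21 24 [1,0,-]
   -> 44 11 [4,2,VV] -> E1 [1,2,W]
E2 => 11 11 11 11 12 21 [2,2,V] -> 44 11 [4,3,VV] -> E1 [1,2,W]

E5 => K0 [2,1,V]
K0 => 11 36 13 [2,1,V] -> J2 [2,3,VV]
J0 => C3 [2,2,V]
C3 => C2 [3,2,V]
C2 => C1 [3,4,VV]
C1 => F0 [2,4,VV]
F0 => 11 24 51 13 [2,0,-] -> 84 21 51 13 [1,3,VV]
   -> 11 34 21 51 13 [1,0,-] -> 11 11 11 21 22 21 [2,1,V] -> E3 [3,3,V]

F2 => 61 31 11 66 [2,3,VV] -> 11 11 31 11 66 [1,0,-]
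   -> (10)4 21 13 [4,4,VV] -> 11 54 21 13 [1,0,-]
   -> 61 32 11 51 13 [2,4,VV] -> 11 11 32 11 51 13 [1,0,-] -> E5 [2,1,V]
B' => B [3,2,VV]
B  => empty word [1,0,VV]
```

In the first three entries $W$ *crosses* the $E$, which passes on $VVVW$.

**Table 3.** Two close objects receive $V$s.

```
C1 U F4  -> C1 F5 [2,2,V] -> C1 UUU F0 [2,6,VVV]
C1 U F2  -> C1 F3 [2,0,-] -> 11 64 11 13 11 16 [2,1,V]
         -> E1 UUU C2 [2,4,VV]
E3 UU C2 -> E4 U C2 [1,2,V]

C1 U E4  -> C1 UU E5 [2,1,V]
C1 U E0  -> C1 E1 [2,0,VV] -> 11 67 22 14 [2,1,-]
         -> 11 72 41 14 11 51 13 [2,5,VV] -> 14 41 14 11 51 13 [2,0,-]
         -> 11 14 11 42 21 31 13 [1,1,V] -> 11 21 32 21 11 16 [2,1,V]
         -> 51 11 11 11 44 16 [1,2,V] -> 13 11 11 11 44 16 [1,0,-]
         -> B UU 11 32 21 82 41 13 [1,6,VVV]
         -> B UUU 11 14 52 41 13 [1,0,-]
         -> B UUUU 11 71 13 [1,1,VW] -> B UUUUU B' [1,0,-]
```

Tables 1 and 3 together give two reactions under a stream of $V$s.

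**Exchange.** For odd $g\ge5$, six $V$s take $C_1U^gF_0$ to $C_1U^{g-2}F_0$. Five $V$s take $C_1U^3F_0$ to $E_1U^3C_2$, with total data $[10,6,V^4]$. These two objects then separate at the rates of Table 1.

**Annihilation.** For $g\equiv1\pmod4$ and $g\geq5$, six $V$s take $C_1U^gE_0$ to $C_1U^{g-4}E_0$. The word $C_1UE_0$ turns into a $B$ and a $B'$, and passes on exactly one $W$. Three further $W$s remove $B$ and $B'$.

## 3 A gate, an eraser and a tape

A *line-up* is a word $U^{g_0}X_1U^{g_1}X_2\cdots$, where the $X_i$ are objects. The $g_i$ are its *gaps*, and the *position* of $X_i$ is $g_0+\dots+g_{i-1}$. We feed it a stream from the left, and each object hands its departing heads to the next. While the gaps are large, each object reacts only to the stream that it receives.

Information will be stored in positions. Consider a finite family of line-ups having the same objects in the same phases. Write each position as a common reference value plus an *offset*. Feeding the same stream to all members preserves the offsets unless objects collide. A constant added to an offset in all members can be absorbed in the reference.

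Below, $O(1)$ may depend on offsets and other parameters, but not on the reference gaps. These are assumed large enough to survive any $O(1)$ change.

The middle group of Table 2 is a *cycle*
$$E\to K\to J\to C_3\to C_2\to C_1\to F\to E,$$
which absorbs seven $W$s and passes on only $V$s. We may wait any number of periods between these $W$s. This allows three adjustments.

**(a)** An extra $V$, received while the object is a $C$, makes it pass on one extra $V$. So a cycle can set the phase of an $E$ arbitrarily, relative to the number modulo 6 of heads that it has passed on.

**(b)** Spending three $V$s as a $C$ instead of as a $J$ moves the object 2 units further. By waiting as a $C$, it closes a gap $g$ to a following $E$ in $3g/2$ heads.

**(c)** From $E_5$ to $E_5$, a cycle puts 31 units on the left and takes 28 from the right, apart from waiting periods. Both counts are even for every full period, and for a crossing in phase $E_2$ measured from $E_1$ to $E_1$. So an extra cycle changes the parity of the gap on the left of an object, whereas extra cycles and such crossings preserve the parity of the gap on its right.

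**Lemma 3.** *There is a constant $c$ with the following property. Let the first $k\le3$ objects be $E$s, and let $\sigma$ be a stream in which each $W$ is immediately preceded by at least $c$ heads $V$. Then we can make the $k$th object pass on $\sigma$, followed by a bounded number of $V$s. The $k$ objects end as $E$s. Each has moved $\frac43|\sigma|$ units, up to an error bounded in terms of the number of $W$s in $\sigma$.*

**Proof.** Let $k=1$. To deliver a $W$, run a cycle, wait for phase $E_2$, and let a $W$ cross. By (a), the number of $V$s passed on before it can have any residue modulo 6, and waiting adds any multiple of 6. The eight $W$s used can be spaced any fixed distance apart at bounded cost. So they can in turn be delivered through further $E$s on the left. $\Box$

Hence we may treat any of the first few objects as though it were exposed to the stream. Our one nonlinear operation is a race between a $W$ and an exchange.

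**Lemma 4.** *Let a $C_1$ at position $p$ be followed by an $F_0$ at position $q\ge p+3$, and let them receive*
$$V^{6N+5}\,W\,V^{6j+2}\,W\,V^8,\qquad j\ge1 .$$
*Put $x=q-p-2N$. Suppose that $x\ge30$, or that $x\le-30$ and $x$ is odd. Then they become $E_1$ and $F_0$, and pass on $V^{6N+6j+18}$. In the first case their positions are*
$$(p+12N+10j+29,\ \ q+10N+10j+31).$$
*In the second case one must add $(2x-2j-7,\ 2j-x+5)$ to this pair.*

**Proof.** If $x\ge30$, the objects never meet, and Tables 1 and 2 give the following.

| received | objects | left object moves | gap | $V$s passed on |
|---|---|---|---|---|
| $V^{6N+5}$ | $C_1,F_5$ | $12N+10$ | $x-5$ | $6N+3$ |
| $W$ | $F_0,F_1$ | $2$ | $x-3$ | $3$ |
| $V^{6j+2}$ | $F_2,F_2$ | $10j+2$ | $x-3$ | $6j+1$ |
| $WV^6$ | $E_5,F_3$ | $13$ | $x-4$ | $6$ |
| $V^2$ | $E_1,F_0$ | $2$ | $x+2$ | $5$ |

If $x\le-30$ is odd, the exchange comes first, and both $W$s cross the resulting $E$.

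| received | objects | left object moves | gap | $V$s passed on |
|---|---|---|---|---|
| $V^{6N+5}$ | $E_1,C_2$ | $12N+2x+4$ | $9-2x$ | $6N+4$ |
| $WV^3$ | $E_1,C_1$ | $8$ | $10-2x$ | $5$ |
| $V^{6j-1}$ | $E_0,C_1$ | $8j-1$ | $6-2x+4j$ | $6j-2$ |
| $WV^2$ | $E_1,F_0$ | $3$ | $12-2x+4j$ | $5$ |
| $V^6$ | $E_1,F_0$ | $8$ | $14-2x+4j$ | $6$ |

Summing the third and fifth columns proves the claim. $\Box$

Write $[P]$ for 1 if $P$ holds and 0 otherwise.

**Lemma 5 (gate).** *Let $X,Y$ be the first two objects, or the second and third, and let all objects up to $Y$ be $E$s. Let the offsets $u,v$ of $X,Y$ be even. Take an odd $\theta$ and even $\delta_1,\delta_2$ such that, in all members of the family,*
$$|u-v-\theta|\ge30\qquad\text{and}\qquad\delta_1+\delta_2\ge30+\theta-u+v .$$
*Put $b=[u-v>\theta]$. Then one stream turns $X,Y$, in all members, into $E$s with offsets*
$$(2v-u+\delta_1b,\ \ u+\delta_2b),$$
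*and preserves the other offsets. If the reference gap between $X$ and $Y$ is $g$, then $Y$ passes on $3g/2+O(1)$ heads. They are all $V$s, and their number is the same in all members. The gap after $Y$ changes by $O(1)$. The new gap between $X$ and $Y$ is $O(1)$, and can be made larger than any given constant.*

**Proof.** We use Lemma 3 throughout. By (b), reduce the reference gap to a large constant. Turn $Y$ into an $F$ and then $X$ into a $C_1$, and wait for phase $F_0$. By (c), an extra cycle of $Y$ beforehand, if needed, makes the reference gap odd at this moment. Write this gap as $2N+\theta$.

Apply Lemma 4, where now $x=\theta+v-u$. Members with $b=0$ keep their offsets. Those with $b=1$ get
$$(2v-u+2\theta-2j-7,\ \ u-\theta+2j+5).\tag{2}$$

Wait for the gap to grow, and turn the $F$ into an $E$. Then prepare and run a second race, with parameters
$$\theta^*=\theta-\delta_1-\delta_2,\qquad j^*=j-\delta_1/2-\delta_2 .$$
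Members with $b=0$ now have an odd $x\le-30$, so they get the offsets (2) with $\theta^*,j^*$ in place of $\theta,j$. Members with $b=1$ have $x=2(u-v)-3\theta+4j+12+\theta^*$. Choose $j$ so large that this is at least 30 and that $j^*$ is large enough for Lemma 3. These members then keep the offsets (2).

The two formulas differ by
$$\big(2(\theta-\theta^*)-2(j-j^*),\ \ 2(j-j^*)-(\theta-\theta^*)\big)=(\delta_1,\delta_2),$$
as required. Finally, let the gap grow again and turn the $F$ into an $E$. The later objects have received the same stream in all members. Since rewriting preserves length, their offsets are unchanged. $\Box$

With $\theta$ and $\delta_1$ large we get the *plain* gate $(u,v)\mapsto(2v-u,u)$.

**Lemma 6 (eraser).** *Let the first three objects $X,Y,Z$ be $E$s. Let the offsets $u,v$ of $X,Y$ be multiples of 4, and let $g$ be the reference gap between them. Then one stream removes $X$ and $Y$ in all members, and leaves $Z$ as an $E$ with unchanged offset. We may choose whether $Z$ passes on*

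*(i) $V^n$, or*

*(ii) $V^{n+3(v-u)/2}\;W\;V^{n'-3(v-u)/2}$, with $n$ in any prescribed class modulo 6.*

*Here $n=3g/2+O(1)$ and $n'=O(1)$ are the same in all members.*

**Proof.** We turn $X$ into a $C_1$ and let it annihilate $Y$. The resulting $W$ leaves a fixed number of heads after $Y$ was last in phase $E_0$. By (a), a cycle of $Y$ beforehand makes this $W$ meet $Z$ in any chosen phase. Choose $E_5$ for (i) and $E_2$ for (ii). For (ii), a still earlier cycle of $Z$ fixes the class of $n$.

The annihilation needs a reference gap congruent to 1 modulo 4. We obtain the right parity by using one or two cycles of $Y$, by (c), and then the right residue by applying (b) to $X$. The actual gap is larger by $v-u$. So annihilation occurs in every member, with a delay of $6(v-u)/4$ heads. When it is over in all members, we send three $W$s to remove $B$ and $B'$.

In case (ii) the $W$ crosses $Z$. In case (i) it turns $Z$ into a $K$. Six $V$s have the same data on $E$ and on $K$, so in both cases the final phase and total data of $Z$ are independent of the delay. Only $U$s remain to the left of $Z$, and preservation of length shows that its offset is unchanged. In case (i) we finish by completing the cycle of $Z$. $\Box$

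The $W$s that we pass on will write on a tape.

**Lemma 7 (tape).** *Let $F_0U^{f_1}F_0U^{f_2}\cdots$, with large gaps, receive the stream*
$$V^{6m_0}\,W\,V^{6m_1+3}\,W\,V^{6m_2+3}\,W\cdots,\qquad m_i\ge1 .$$
*Then the $i$th $W$ turns the $i$th $F$ into an $E$, called cell $i$, and all later $W$s cross this cell in phase $E_2$. Whenever a $W$ is about to cross cell $i+1$, the gap between cells $i$ and $i+1$ is*
$$f_i+2m_i-2.\tag{3}$$

**Proof.** The first object passes on $V^{6m_0}$, and $WV^4$ takes it to $E_3$ with data $[9,7,V^4]$. The next $6m_1-1$ heads take it to $E_2$ with data $[8m_1-1,8m_1-2,V^{6m_1-1}]$. From then on, each $WV^2$ takes it to $E_1$ with data $[7,7,VVVW]$, and the remaining $V^{6m_i+1}$ returns it to $E_2$ with data $[8m_i+1,8m_i+1,V^{6m_i}]$.

So the second object receives
$$V^{6(m_0+m_1+1)}\,W\,V^{6m_2+3}\,W\cdots,$$
which has the same form, and induction applies. When the second $W$ of this stream arrives, the first object has taken $10m_0+8m_1+8m_2+20$ units from the gap, and the second has put $10m_0+10m_1+8m_2+18$ into it. This gives (3). Between later $W$s, both amounts are $8m_i+8$. $\Box$

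The proof also shows the following. Once cells $i$ and $i+1$ are formed, and while no $W$ is crossing them, the phase of cell $i$ determines the phase of cell $i+1$ and the bounded deviation of their gap from (3). Also, once a $W$ has crossed a cell, the cell passes on the rest of its stream unchanged, holding back at most three heads.

By (3), delaying the $i$th $W$ by $6\tau$ heads gives cell $i$ the offset $2\tau$. Hence **Lemma 6(ii) writes a cell with offset $(v-u)/2$**, while a $W$ delivered by Lemma 3 writes a cell with offset 0. Displacing the original $F$ displaces the cell by the same amount.

## 4 The rule 110 game and undecidability

Let $Q$ be a finite set, $w_1,w_2\in Q$, and $\Phi:Q\times Q\times\{0,1\}\to Q$. For a finite set $I\subset\{3,4,\dots\}$, continue $w_1,w_2$ to a sequence $w^I$ by
$$w_k^I=\Phi\big(w^I_{k-1},\,w^I_{\lfloor k/2\rfloor},\,[k\in I]\big),\qquad k\ge3.\tag{4}$$

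**Theorem 8.** *There are strings $A^I$ of the form $\underline{L}C\underline{R}$, computable from $I$ and differing from $A^\emptyset$ in finitely many cells, such that the rule 110 orbits of $A^I$ and $A^{I'}$ converge if and only if $w_k^I=w_k^{I'}$ for all large $k$.*

**Proof.** Code $Q$ by words of $s\ge1$ bits, with $w_1$ coded by zeros. Put
$$S=2^{s+1}|Q|,\qquad\Lambda=800S,\qquad D=2S+2,\qquad\rho=16sD,$$
and let $g$ be large. The initial line-up is an $E_0$, called the *accumulator*, followed by $U^g$ and an array of $F$s as in Lemma 7. We number the cells from $2\rho$. We design the stream on the assumption that the reference value of every gap (3) is $g$, and choose the $f_i$ afterwards.

*Rounds.* First write cells $2\rho,\dots,4\rho-1$ with offset 0, and wait until they are formed. Then perform rounds $n=\rho,\rho+1,\dots$ as follows.

1. Write cell $4n$ with offset 0. Apply a gate to the accumulator and cell $2n$. The right output is the new accumulator.
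2. Write cell $4n+1$ with offset 0. Apply a gate to the accumulator and cell $2n+1$. Again the right output is the new accumulator.
3. Write cell $4n+2$ with offset 0. Erase the two left outputs. Either use Lemma 6(ii), which writes cell $4n+3$, or use Lemma 6(i) and then write that cell with offset 0.

Each $W$ sent to the tape meets the first remaining cell in phase $E_2$, so Lemma 7 continues to apply. After each write we wait $O(1)$ heads, until the $W$ has passed the next three cells.

The cells are formed in time. Indeed, for $i\ge4\rho$, the $W$ that creates cell $i$ has fewer than $i$ cells to cross, each holding back at most three heads. At least $i/4-3$ rounds, each of more than $g$ heads, follow before that cell is needed.

Between consecutive writes there is at most one application of Lemma 5 or 6, and it concerns a gap $g+O(1)$. So the reference values of the $m_i$ satisfy $6m_i\le3g/2+O(1)$. We put
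$$f_i=g-2m_i+2\ \ge\ g/2-O(1).$$
Thus the gaps in the array are large and, by (3), our assumption holds.

*Operations.* Cell $2n$ always has offset 0. Cell $2n+1$ will have offset 0 or $-\Lambda$, representing the bit 0 or 1, and it will have offset 0 unless the round reads it. The accumulator holds a number $e\in\{0,\dots,2S-1\}$ as the offset $u=100e$. Unless stated otherwise, gates are plain, $\delta_1$ is a sufficiently large multiple of 4, and we erase by Lemma 6(i). All offsets are then multiples of 4.

- *Read.* For $e<S$, use $\theta=\Lambda/2+1$ and $\delta_2=100S$ in the second gate. This adds $S$ times the bit of cell $2n+1$ to $e$.
- *Write.* Use $\theta=100S-49$, $\delta_1=2\Lambda$ and $\delta_2=0$ in the first gate, so that $b=[e\ge S]$. After the second gate the three offsets are $(-u+2\Lambda b,\,-u,\,u)$. Lemma 6(ii) gives cell $4n+3$ the offset $-\Lambda b$, and $e$ is unchanged.
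- *Recode.* Let $\psi$ be any map of $\{0,\dots,2S-1\}$ to itself. For $t=2S-1,\dots,0$ in turn, perform a round whose first gate has $\theta=100t-49$ and $\delta_2=100(\psi(t)-t-2S)$. At that stage no accumulator offset exceeds $100t$. So the round changes only the offset $100t$, to the negative value $100(\psi(t)-2S)$. After these $2S$ rounds and a change of reference, $e$ has become $\psi(e)$.

*Steps.* For $m\ge1$, step $m$ consists of the rounds $m\rho+i$ with $0\le i<\rho$. It starts with $w^I_{m+1}$ in the accumulator. Put $i_l=(4l-2)D$ for $1\le l\le s$.

- At $i=0$, read the bit $[m+2\in I]$. To supply this bit, move the $F$ of cell $2m\rho+1$ left by $\Lambda$ in the initial line-up whenever $m+2\in I$.
- At $i=i_l$ and at $i=\rho/2+i_l$, write the $l$th bit of $w^I_{m+1}$.
- At $i=2i_l+1$, read a bit.

A bit written in round $n$ is met in round $2n+1$. So the two copies written in step $m$ are read in steps $2m$ and $2m+1$, and step $m$ reads $w^I_{\lfloor m/2\rfloor+1}$. For $m=1$ it reads the initial zeros, which code $w_1$.

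There is room to recode after each of the listed rounds. The accumulator can therefore remember $w^I_{m+1}$ together with all bits read, and it can prepare each bit to be written. The last recoding replaces its contents by $w^I_{m+2}$, according to (4).

By waiting, we let each step begin with the accumulator in phase $E_0$ and with a head $V$. The stream of a step can be chosen as a function of the phase of the first cell and the reference gap before it. These have finitely many possible values, and they determine their own values at the next step. Hence the whole stream, and with it the sequence $(f_i)$, is eventually periodic. Neither depends on $I$.

*The initial strings.* Place the stream to the left of the line-up, with their junction at a fixed place. We modify this skyline so that it becomes bounded.

On the left, $V$ has sum $-1$, $W$ has sum 0 and $U$ has sum 3. Insert a $U$ after every third $V$. The heads simply pass over these $U$s.

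On the right, $F_0U^{f_i}$ has sum $15+3f_i$. Define integers $k_i$ by
$$\sum_{i\le n}k_i=\Big\lfloor\frac1{36}\sum_{i\le n}(15+3f_i)\Big\rfloor\qquad\text{for all }n.$$
Replace the last $10k_i$ units of gap $i$ by $V^{6k_i}$. This lowers the sum by $36k_i$, and leaves at least $f_i/6-15-\Lambda$ units, which is large. Passing the inserted $V$s through the later $F$s, six at a time, restores the intended gaps.

We obtain skylines $h^I$, bounded above by a common constant $T$ and bounded below. They are eventually periodic in both directions, and differ from $h^\emptyset$ in finitely many columns. As we feed the stream, every fixed column eventually lies in the initial gap, which rises from a starting point further and further to the left. So all vacant cells get covered, and Lemma 2 applies. Let $A^I$ be row $T$.

All tiles used have width at most 11. By Lemma 2(i) and induction on the rows, each cell of $A^I$ is determined by the values of $h^I$ within a bounded distance. Hence $A^I$ has the form $\underline{L}C\underline{R}$, is computable, and differs from $A^\emptyset$ in finitely many cells.

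*Convergence.* Suppose that $w^I$ and $w^{I'}$ eventually agree. From some step on, the two runs write the same bits. At the start of a later step, all cells whose offsets differ have been consumed, and the accumulators agree. By the proof of Lemma 7, the word from the first remaining cell onwards is determined by the original gaps to its right and by the stream that it has received since its creation. These agree too. So the two skylines are now identical, and so are the tilings above them.

Below this skyline, no tiles have been placed far to the left. Far to the right, both runs have passed the same $V$s through the same $F$s. Thus the tilings differ in finitely many tiles, and the orbits converge.

Suppose instead that $w^I$ and $w^{I'}$ differ infinitely often. Then infinitely many steps begin with the accumulators at different positions. The skylines agree up to the first of these positions, where one continues with $E_0$ and the other with $UU$. Letter by letter, the next head $V$ gives
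$$d,0,0,0,4\ \Rightarrow\ 3,0,d,0,1\qquad\text{and}\qquad d,0,0,0,3,0,3\ \Rightarrow\ 3,0,d,0,0,0,3 .$$
So bases of widths 2 and 4 begin at the same cell in the two tilings. By Lemma 2(ii), the rows through this cell differ. Its height tends to infinity with the position of the accumulator, so the orbits do not converge. $\Box$

**Proof of Theorem 1.** Let $\langle e,n\rangle$ be a computable pairing onto the positive integers. Let $\approx$ be the equivalence relation generated by all relations $\langle e,0\rangle\approx0$, together with $\langle e,n\rangle\approx\langle e,n'\rangle$ whenever the $e$th machine enumerates the pair $(n,n')$. If that machine enumerates $\sim$, then $n\sim n'$ if and only if $\langle e,n\rangle\approx\langle e,n'\rangle$. So it suffices to treat the single relation $\approx$.

As in [GG01], we follow the least element of a class. Take a Turing machine that enumerates $\approx$ and keeps track of the classes found so far. Its tape has an additional track for marks. When two classes with least elements $i<j$ merge, it carries any mark on square $j$ to square $i$, and erases the mark if $i=0$. The marks do not influence its motion or its other work.

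Given $n$, choose a time $t\geq n$ at which no merge is in progress. At that time put a mark on the least element of the current class of $n$, unless this element is 0. The runs for $n$ and $n'$ eventually have the same configuration at the same time if and only if $n\approx n'$.

The machine is simulated by a CA
$$c_j^{y+1}=\varphi(c_{j-1}^y,c_j^y),$$
with a quiescent blank, started from one non-blank cell $c_0^0$. One update collects pairs of neighbors and the next performs a machine step, so that $c_{t+j}^{2t}$ describes square $j$ at time $t$. Only the cells $0\le j\le y$ matter.

It remains to express this CA by (4). Call $k$ *last* if it has the form $2^{y+1}-1$. Last indices are *live*, $2i$ is live whenever $i$ is, and no other index is live. Then $[2^y,2^{y+1})$ contains $y+1$ live indices, which will hold $c_0^y,\dots,c_y^y$ in order. Let $w_k$ record the parity of $k$, whether $k$ is live or last, a letter, and a memory. Let $\mu$ be the memory of $w_{k-1}$ and $\lambda$ the letter of $w_{\lfloor k/2\rfloor}$.

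- An even live $k$ gets the letter $\varphi(\mu,\lambda)$ and the memory $\lambda$.
- A last $k>1$ gets the letter $\varphi(\mu,\text{blank})$ and a blank memory.
- Any other $k>1$ gets a blank letter and the memory $\mu$.

The term $w_1$ has the letter $c_0^0$ and a blank memory. If $k\in I$, a mark is added to the new letter. This is a recurrence of the form (4), and the run for $n$ is given by a computable set $I_n$ with at most one element, where $I_0=\emptyset$. Two such sequences eventually agree exactly when the corresponding runs do. Theorem 8 completes the proof. $\Box$

Take for $\sim$ the relation that identifies the elements of the halting set with 0 and makes no other identifications. This gives the following.

**Corollary 1.** *For a fixed string $A=\underline{L}C\underline{R}$, it is undecidable whether the effect of changing finitely many given cells dies out under rule 110. The problem is $\Sigma_1^0$-complete.*

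We return to the games. The rule 110 game $G(A,1,0)$ of [L13] is played on a heap of $Y$ matches and an ordered heap of $X$ tokens, colored black and white by a factor of $A$. A move removes $m\ge1$ matches and between $m-1$ and $m+m_p$ tokens (all of them, if too few remain). Here $m_p$ is the number of matches removed in the previous move. The last $y$ matches may be removed only if none of the top $y$ remaining tokens is black. A player who cannot move loses.

The games for $A$ and $A'$ *converge* if corresponding positions with $X\ge2Y+m_p$ have equal outcomes for all large $Y$. By [L13, Lemma 4 of the arXiv version], this holds if and only if the automata $\mathrm{CA}(A,1,0)$ and $\mathrm{CA}(A',1,0)$ converge. Their update rule is the mirror image of ours. Reflecting our strings therefore answers Larsson's question.

**Corollary 2.** *It is undecidable whether two rule 110 games with $\underline{L}C\underline{R}$ ending conditions converge. This holds even if one ending condition is fixed and the other differs from it in finitely many colors.*

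## 5 Conclusion

We have shown that rule 110 can emulate a computation so faithfully that two orbits merge exactly when the computations do. The reason is Lemma 6: each intermediate result is annihilated, and even the time of its annihilation can be forgotten. Convergence of the automaton, and of its games, is therefore as complicated as a computably enumerable equivalence relation can be.

Our queue doubles in each generation, so the emulation is exponentially slow, unlike that of [NW06]. It also consumes gliders from the periodic patterns. Hence it does not show that rule 110 is intrinsically universal in the sense of [O09]. Nor do we settle the question in [L13] about the other automata $\mathrm{CA}(A,\gamma,\Gamma)$.

## References

[C04] M. Cook, Universality in elementary cellular automata, *Complex Systems* 15 (2004), 1–40.

[C08] M. Cook, A concrete view of Rule 110 computation, in *The Complexity of Simple Programs 2008*, EPTCS 1 (2009); arXiv:0906.3248.

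[GG01] S. Gao and P. Gerdes, Computably enumerable equivalence relations, *Studia Logica* 67 (2001), 27–59.

[L13] U. Larsson, Impartial games emulating one-dimensional cellular automata and undecidability, *J. Combin. Theory Ser. A* 120 (2013), 1116–1130; arXiv:1201.1039.

[M99] H. V. McIntosh, Rule 110 as it relates to the presence of gliders, manuscript, 1999.

[MMS06] G. J. Martínez, H. V. McIntosh and J. C. Seck Tuoh Mora, Gliders in Rule 110, *Int. J. Unconventional Computing* 2 (2006), 1–49.

[NW06] T. Neary and D. Woods, P-completeness of cellular automaton Rule 110, in *ICALP 2006*, LNCS 4051, 132–143.

[O09] N. Ollinger, Intrinsically universal cellular automata, arXiv:0906.3213.

[R08] G. Richard, Rule 110: universality and catenations, in *Journées Automates Cellulaires*, 2008.
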